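# A Flavour Violating Higgs Doublet at the Central Values of the Anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second Higgs doublet with $m_{H^+}=130$ GeV has been proposed as the common origin of the hints in $t\to b\bar bc$, $b\to s\ell^+\ell^-$, $R(D^{(*)})$, $h\to e\tau$ and $h\to\mu\tau$. We add two logarithmically enhanced effects to this analysis: the two-loop mixing of the $b\to c\bar cs$ operator into $b\to s\gamma$, and the off-shell tau penguin in $\mu\to e$ transitions. The first excludes the original benchmark points and limits their coupling structure to $\Delta C_9^U\gtrsim-0.5$. We then construct a solution with real couplings that reproduces the central values of all five hints, including $\Delta C_9^U=-1.0$, while satisfying the $b\to s\gamma$, meson-mixing and $\mu\to e$ bounds. It needs five further couplings below $0.02$ and cancellations at the 17% and 29% level in two $\mu\to e$ amplitudes. It predicts $\kappa_\tau=0.90$ and ${\rm Br}(\mu\to3e)\,{\rm Br}(t\to hc)\approx6\times10^{-17}$, so that ${\rm Br}(\mu\to3e)\gtrsim1.8\times10^{-13}$.

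## I. Introduction

The boson found at 125 GeV behaves like the Higgs particle of the Standard Model (SM), but the data leave room for further scalars of similar mass if they mix only weakly with it. A simple example is the two-Higgs-doublet model with generic Yukawa couplings (G2HDM) [1].

Crivellin and Iguro [2] argued that five new Yukawa couplings of this model can address the hints in $t\to bH^+\to b\bar bc$, $b\to s\ell^+\ell^-$, $R(D^{(*)})$ and $h\to e\tau,\mu\tau$, while raising the $W$ mass. Their best point, BM3, requires a complex coupling and gives about half of the preferred $\Delta C_9^U$ and a quarter of the preferred $h\to e\tau$ rate. Its $\mu\to e\gamma$ rate exceeds the limit since set by MEG II [3]. A later global fit with more couplings [4] accommodates both $B$ anomalies, but uses $h\to e\tau,\mu\tau$ only as upper limits. The charm-loop effect in $C_9$ goes back to Refs. [5,6], and Refs. [7,8] obtained $\Delta C_9^U\approx-1$ from it with one-loop renormalisation-group running.

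The formulae in these papers lack two effects known from other contexts. The operator responsible for $C_9$ also mixes into $b\to s\gamma$, at two loops but at leading-logarithmic (LL) order [9]. In addition, a light charged fermion in the photon penguin enhances $\mu\to e$ conversion and $\mu\to3e$ over $\mu\to e\gamma$ [10]. In this article we include both effects and determine why the five-coupling model cannot reach the data. We then give what is, to our knowledge, the first G2HDM point at the central values of all five hints.

Section II defines the model and Sec. III derives the observables. In Sec. IV we obtain the limits of the minimal coupling structure and construct the new solution. We conclude in Sec. V.

## II. G2HDM

We use the Higgs basis and the conventions of Ref. [2]. The doublet $H_2=(H^+,(\phi_2+iA)/\sqrt2)^T$ has no vacuum expectation value and couples as

$$
\mathcal L=-\bar Q_LV^\dagger\rho_u\tilde H_2u_R-\bar Q_L\rho_dH_2d_R-\bar L_L\rho_\ell H_2e_R+{\rm h.c.}\tag{1}
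$$

Here $Q=(V^\dagger u_L,d_L)^T$. The CP-even fields are $\phi_1=cH+sh$ and $\phi_2=-sH+ch$, with $c\equiv c_{\beta\alpha}$ and $s\equiv s_{\beta\alpha}$.

We call the structure of Ref. [2], with only $\rho_u^{tt},\rho_u^{tc},\rho_\ell^{e\tau},\rho_\ell^{\mu\tau},\rho_\ell^{\tau\tau}$ nonzero, *minimal*. We extend it to

$$
\rho_u=\begin{pmatrix}\rho_u^{uu}&0&0.23\rho_u^{ct}\\0&\rho_u^{cc}&\rho_u^{ct}\\0&\rho_u^{tc}&\rho_u^{tt}\end{pmatrix},\quad
\rho_\ell=\begin{pmatrix}0&\rho_\ell^{e\mu}&\rho_\ell^{e\tau}\\0&0&\rho_\ell^{\mu\tau}\\0&0&\rho_\ell^{\tau\tau}\end{pmatrix},\quad
\rho_d={\rm diag}(0,0,\rho_d^{bb}).\tag{2}
$$

The ratio $0.23=-V_{cd}/V_{ud}$ ensures that $\rho_u^{ct}$ does not couple $t_R$ to $d_L$.

The $\bar q_Lu_{Ri}H^-$ coupling is $\xi_{qi}=(V^\dagger\rho_u)_{qi}$. We define $x_q=\xi_{qc}/V_{tq}^*$, $z_q=\xi_{qt}/V_{tq}^*$ and $r_q=V_{cq}^*/V_{tq}^*$, so that

$$
x_q=\rho_u^{tc}+r_q\rho_u^{cc},\qquad z_d=\rho_u^{tt},\qquad z_s=\rho_u^{tt}-25.0\,\rho_u^{ct},\qquad z_b=\rho_u^{tt}+r_b\rho_u^{ct},\tag{3}
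$$

with $r_d=-24.2+10.0i$, $r_s=-23.7$ and $r_b\simeq V_{cb}=0.0418$.

We keep the spectrum of BM3, $m_+\equiv m_{H^+}=130$ GeV and $m_H=m_A=200$ GeV. Couplings are defined at the scale $m_+$. There the running masses are $(m_t,m_b,m_c)=(166,2.8,0.62)$ GeV and $(m_u,m_d)=(1.2,2.6)$ MeV. We write $y_f=\sqrt2m_f/v$ with $v=246.2$ GeV.

## III. Observables

### A. $t\to bH^+(130)\to b\bar bc$

ATLAS finds a branching ratio of $(0.16\pm0.06)\%$ [11]. With the pole mass $172.5$ GeV and the leading-order width $\Gamma_t=1.48$ GeV,

$$
{\rm Br}(t\to bH^+)=\frac{m_t(|z_b|^2+|\rho_d^{bb}|^2)}{32\pi\Gamma_t}\Big(1-\frac{m_+^2}{m_t^2}\Big)^2=0.216\,(|z_b|^2+|\rho_d^{bb}|^2).\tag{4}
$$

This follows from the spin-averaged squared amplitude $\frac12|z_b|^2(m_t^2-m_+^2)$ and is half the expression printed in Refs. [2,4]. For the couplings used below, ${\rm Br}(H^+\to c\bar b)>99\%$.

### B. $h\to e\tau,\mu\tau$

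For $l=e,\mu$,

$$
B_l\equiv{\rm Br}(h\to l\tau)=N_hc^2|\rho_\ell^{l\tau}|^2,\qquad N_h=\frac{m_h}{16\pi\Gamma_h}=606,\tag{5}
$$

where $\Gamma_h=4.1$ MeV. The combination of the LHC results [12] made in Ref. [2] has its best fit at $B_e\simeq B_\mu\simeq0.08\%$, with a significance of $2.4\sigma$.

### C. $b\to s\ell^+\ell^-$

The fits prefer $\Delta C_9^U\approx-1$ [13,14]. Charged-Higgs exchange generates

$$
\mathcal H=\frac{4G_F}{\sqrt2}V_{cs}^*V_{cb}\,C_4(\mu)\,(\bar c_Rb_L)(\bar s_Lc_R),\qquad C\equiv C_4(m_+)=\frac{v^2x_sx_b^*}{2m_+^2}=1.79\,x_sx_b^*.\tag{6}
$$

At fixed order, $\Delta C_9=C\,[\frac{19}{54}+\frac29\ln(\mu^2/m_+^2)]$ [6]. At $\mu_b=4.2$ GeV this equals $-1.17\,C$, which reproduces the formula of Refs. [2,4].

The LL evolution of this operator from $m_W$ to $\mu_b$ was computed in Ref. [9]:

$$
\big(C_4,\ \Delta C_9,\ \Delta C_7^{\rm eff}\big)(\mu_b)=(1.91,\ -1.91,\ -0.13)\,C_4(m_W).\tag{7}
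$$

For the short step from $m_+$ to $m_W$ we use the anomalous dimensions

$$
C_4\propto\alpha_s^{24/23},\qquad\frac{dC_9}{d\ln\mu}=\frac49C_4,\qquad\frac{dC_7^{\rm eff}}{d\ln\mu}\supset\frac{\alpha_s}{4\pi}\frac{224}{81}C_4.\tag{8}
$$

With $\alpha_s(m_+)=0.112$ they give $C_4(m_W)=1.08\,C$ and shift $C_9$ and $C_7$ by $-0.22\,C$ and $-0.013\,C$. Hence $C_4(\mu_b)=2.06\,C$. Adding the matching constant and the one-loop matrix element [9] yields

$$
\frac{\Delta C_9^U(q^2)}{C}=\frac{19}{54}-2.28+2.06\cdot\frac43\int_0^1\!dx\,x(1-x)\ln\frac{m_c^2-x(1-x)q^2}{\mu_b^2}.\tag{9}
$$

For a charm pole mass of $1.5$ GeV this varies from $-2.9$ to $-3.2$ over $0\le q^2\le6\,{\rm GeV}^2$. We use its value at $4\,{\rm GeV}^2$,

$$
\Delta C_9^U=-3.1\,C.\tag{10}
$$

The first and last terms of Eq. (9) are only part of the next-to-leading result. We therefore also check our conclusions with the pure LL value $-2.3\,C$.

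### D. $R(D^{(*)})$

The coefficient of $(\bar cP_Lb)(\bar\tau P_L\nu_\ell)$ at $\mu_b$, normalised to the SM one, is

$$
C_S^\ell=K\rho_u^{tc*}\rho_\ell^{\ell\tau*},\qquad K=\frac{1.5\,v^2}{2m_+^2V_{cb}}=64.3,\tag{11}
$$

where $1.5$ is the QCD running factor. With $|C_S|^2\equiv\sum_{\ell=e,\mu,\tau}|C_S^\ell|^2$, the formulae of Ref. [15] read

$$
\begin{aligned}
R(D)&=0.296\,[1+1.49\,{\rm Re}\,C_S^\tau+1.01|C_S|^2],\\
R(D^*)&=0.254\,[1-0.11\,{\rm Re}\,C_S^\tau+0.04|C_S|^2],\\
{\rm Br}(B_c\to\tau\nu)&=0.022\,[1-8.7\,{\rm Re}\,C_S^\tau+18.9|C_S|^2].
\end{aligned}\tag{12}
$$

The first two prefactors are the HFLAV SM values quoted in Ref. [16]. The latest preliminary averages are $R(D)=0.358(24)$ and $R(D^*)=0.278(10)$ [17]. Solving the two linear equations at these central values gives

$$
{\rm Re}\,C_S^\tau=-0.51,\qquad|C_S|^2=0.96.\tag{13}
$$

This implies ${\rm Br}(B_c\to\tau\nu)=52\%$, below the conservative lifetime bound of 60% [15,18].

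### E. Charged-lepton flavour violation

Three operators contribute to $\mu\to e$ transitions:

$$
\mathcal L=\frac e2\,d\,\bar e\sigma^{\alpha\beta}P_R\mu\,F_{\alpha\beta}+g_V(\bar e\gamma_\alpha P_L\mu)J_{\rm em}^\alpha+g_S(\bar eP_R\mu)\bar NN.\tag{14}
$$

Here $N=p,n$, and the sign of $d$ is fixed so that its flavour-diagonal analogue gives $\Delta a_\mu=2m_\mu d$.

**Dipole.** The one-loop tau diagram and the two-loop Barr–Zee diagrams [19,20] give

$$
d=\frac{m_\mu\rho_\ell^{e\tau}\rho_\ell^{\mu\tau*}}{96\pi^2M^2}+\frac{\alpha\,\rho_\ell^{e\mu}\,\mathcal F}{16\sqrt2\,\pi^3v},\qquad{\rm Br}(\mu\to e\gamma)=\frac{48\pi^3\alpha|d|^2}{G_F^2m_\mu^2},\tag{15}
$$

where $2/M^2=c^2/m_h^2+s^2/m_H^2+1/m_A^2$. For $\rho_\ell^{e\mu}=0$ the branching ratio is

$$
B_0=\frac{\alpha|\rho_\ell^{e\tau}\rho_\ell^{\mu\tau}|^2}{192\pi G_F^2M^4}=5.56\times10^{-5}\,|\rho_\ell^{e\tau}\rho_\ell^{\mu\tau}|^2\Big(\frac{200\,{\rm GeV}}{M}\Big)^4,\tag{16}
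$$

in agreement with Ref. [2].

Equation (15) defines $\mathcal F$ as the full coefficient of $\rho_\ell^{e\mu}$. Its leading photon-exchange part is [19]

$$
\mathcal F_\gamma=sc\Big[W_h-W_H-\frac83(f_h-f_H)\Big]-\frac{8\rho_u^{tt}}{3y_t}\big(c^2f_h+s^2f_H+g_A\big).\tag{17}
$$

The standard Barr–Zee functions at $m_t^2/m_\phi^2$ are $f_h=0.98$, $f_H=0.73$ and $g_A=1.03$. The combination $W=3f+5g$ at $m_W^2/m_\phi^2$ is $W_h=6.1$ and $W_H=4.1$. The remaining two-loop diagrams can be of similar size, so Eq. (17) gives only the order of magnitude of $\mathcal F$. Our construction will not need its precise value.

**Vector operator.** Integrating out the neutral scalars and applying a Fierz identity gives

$$
\frac{\rho_\ell^{e\tau}\rho_\ell^{\mu\tau*}}{M^2}(\bar e_L\tau_R)(\bar\tau_R\mu_L)=-\frac{\rho_\ell^{e\tau}\rho_\ell^{\mu\tau*}}{2M^2}(\bar e_L\gamma_\alpha\mu_L)(\bar\tau_R\gamma^\alpha\tau_R).
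$$

The vector half of the tau current couples to $J_{\rm em}$ through the vacuum polarisation $\alpha L/3\pi$. Therefore

$$
g_V=-\frac{\alpha L}{12\pi M^2}\rho_\ell^{e\tau}\rho_\ell^{\mu\tau*},\qquad L=\ln\frac{M^2}{m_\tau^2}-\frac43=8.1,\tag{18}
$$

where $-4/3$ is the constant of the full one-loop diagram.

**Scalar operator.** Tree-level $h$ and $H$ exchange gives, for real couplings,

$$
g_S=\rho_\ell^{e\mu}m_N\sum_qf_q\bigg[\frac{sc}{\sqrt2v}\Big(\frac1{m_h^2}-\frac1{m_H^2}\Big)+\frac{\rho^{qq}}{2m_q}\Big(\frac{c^2}{m_h^2}+\frac{s^2}{m_H^2}\Big)\bigg].\tag{19}
$$

We use the isospin-averaged nucleon couplings $f_u=0.020$, $f_d=f_s=0.043$ and $f_{c,b,t}=0.066$ [21].

**Rates.** Dropping the dipole terms, one has [22,23]

$$
{\rm Br}(\mu\to3e)=\frac{3|g_V|^2}{8G_F^2}=\frac{\alpha L^2}{2\pi}B_0=0.076\,B_0,\qquad
{\rm Cr}=\frac{4m_\mu^5}{\Gamma_{\rm capt}}\big|g_VV^{(p)}+g_SS\big|^2,\tag{20}
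$$

with $S=S^{(p)}+S^{(n)}$. The values of $(V^{(p)},S,\Gamma_{\rm capt}/10^6{\rm s}^{-1})$ are $(0.0974,0.153,13.07)$ for Au, $(0.0396,0.0803,2.59)$ for Ti and $(0.0161,0.0322,0.705)$ for Al [23].

For the minimal structure this gives ${\rm Cr}({\rm Au})\approx1.6B_0$ and ${\rm Cr}({\rm Al})\approx0.8B_0$. The latter is about 300 times the dipole-only rate of Ref. [2].

The limits are $1.5\times10^{-13}$ for $\mu\to e\gamma$ [3], $1.0\times10^{-12}$ for $\mu\to3e$, and $7\times10^{-13}$ ($4.3\times10^{-12}$) for conversion in Au (Ti) [24].

### F. $b\to s\gamma$ and $B_s-\bar B_s$ mixing

We impose the same ranges as Ref. [2]: $-0.035\le\Delta C_7(\mu_b)\le0.037$ [14], and $-0.09\le R_{B_s}\le0.07$ for the relative shift of the mixing amplitude.

For $\eta=\alpha_s(m_+)/\alpha_s(\mu_b)=0.50$, the dipole coefficients at $m_+$ enter as

$$
\eta^{16/23}C_7+\tfrac83(\eta^{14/23}-\eta^{16/23})C_8=0.617\,C_7+0.102\,C_8.
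$$

There are three contributions.

1. The charm loop has $(C_7,C_8)=-(\frac7{72},\frac1{12})\,C$ [6], which gives $-0.069\,C$. This is the charm term of Ref. [2].
2. The two-loop mixing in Eqs. (7) and (8) gives $-(0.13\cdot1.08+0.65\cdot0.013)\,C=-0.149\,C$, where $0.65$ is the running of $C_7$ below $m_W$.
3. The chirality-flipping top loop has $C_{7,8}=-z_s\rho_d^{bb}F_{7,8}^{(2)}/(y_ty_b)$. The functions of Ref. [25] are $F_7^{(2)}=-0.228$ and $F_8^{(2)}=-0.186$ at $m_t^2/m_+^2=1.63$.

Including the small chirality-conserving top loop,

$$
\Delta C_7(\mu_b)=-0.22\,C+10.4\,z_s\rho_d^{bb}-0.03\,z_sz_b^*.\tag{21}
$$

The top loop also gives $\Delta C_{10}=-1.5\,z_sz_b^*$ through the $Z$ penguin [6]. Its effect on $C_9$ is negligible here.

The box diagrams follow from the SM ones in Feynman gauge by replacing one or both Goldstone bosons with $H^+$. The coefficient of $(\bar q\gamma^\alpha P_Lq')^2/128\pi^2$ in the Hamiltonian is

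$$
\sum_{i,j=c,t}\Big\{\xi_{qi}\xi_{q'i}^*\xi_{qj}\xi_{q'j}^*\,D_2(m_+,m_+,m_i,m_j)+y_iy_j\,\xi_{qi}V_{iq'}V_{jq}^*\xi_{q'j}^*\,\big[2D_2+8m_W^2D_1\big](m_+,m_W,m_i,m_j)\Big\},\tag{22}
$$

with $D_n=\int_0^\infty dt\,t^n/\prod_k(t+m_k^2)$.

In units of $m_W^{-2}$, the first loop function equals $0.383$, $0.161$ and $0.098$ for $cc$, $ct$ and $tt$. The second equals $1.14$ for $ct$ and $0.399$ for $tt$. The SM coefficient is $g^4S_0(V_{tq}^*V_{tq'})^2$ with $g^4S_0=0.432$. Setting $X=x_qx_{q'}^*$ and $Y=z_qz_{q'}^*$, and dropping the $y_c^2$ term, the ratio to the SM is

$$
R=0.89X^2+0.74XY+0.23Y^2+0.84Y+0.0090\,\big(r_qz_qx_{q'}^*+r_{q'}^*x_qz_{q'}^*\big).\tag{23}
$$

$R_{B_s}$ corresponds to $(q,q')=(s,b)$.

### G. $t\to ch$

The branching ratio is

$$
{\rm Br}(t\to hc)=\frac{m_tc^2(|\rho_u^{tc}|^2+|\rho_u^{ct}|^2)}{64\pi\Gamma_t}\Big(1-\frac{m_h^2}{m_t^2}\Big)^2\simeq0.131\,c^2|\rho_u^{tc}|^2.\tag{24}
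$$

The ATLAS limit is $3.4\times10^{-4}$ [26].

### H. Higgs coupling strength

The couplings of $h$ relative to the SM are $\kappa_f=s+c\rho^{ff}/y_f$, which can be complex. ATLAS and CMS find $|\kappa_\tau|=0.93(7)$ and $0.92(8)$ [27]. They measure its phase, modulo $180^\circ$, as $9^\circ\pm16^\circ$ and $-1^\circ\pm19^\circ$ [28].

## IV. Phenomenological Analysis

### A. Limits of the minimal coupling structure

For $\rho_d^{bb}=\rho_u^{ct}=0$, Eq. (21) and the lower bound on $\Delta C_7$ require $C\le0.16$. Consequently

$$
\Delta C_9^U\gtrsim-0.5,\tag{25}
$$

or $\Delta C_9^U\gtrsim-0.4$ with the pure LL coefficient. Adding $\rho_u^{cc}$ does not help, since it only changes $C$. The three benchmark points of Ref. [2] have $\rho_u^{tc}=0.47$–$0.53$, hence $C=0.40$–$0.50$ and $\Delta C_7$ between $-0.09$ and $-0.11$. All three lie well outside the allowed range.

A second obstruction arises in the lepton sector. Define

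$$
B_\Sigma\equiv N_hc^2\sum_\ell|\rho_\ell^{\ell\tau}|^2=B_e+B_\mu+B_\tau|\kappa_\tau-s|^2,\qquad B_\tau=N_hy_\tau^2=6.3\%.
$$

Equations (5) and (11) then give

$$
|\rho_\ell^{e\tau}\rho_\ell^{\mu\tau}|^2=\frac{B_eB_\mu}{N_h^2c^4},\qquad c^2|\rho_u^{tc}|^2=\frac{N_hc^4|C_S|^2}{K^2B_\Sigma}.
$$

The mixing angle cancels in the product. Inserting Eqs. (16) and (24), we obtain, for arbitrary phases,

$$
B_0\,{\rm Br}(t\to hc)=2.9\times10^{-12}\,|C_S|^2\,\frac{B_eB_\mu}{B_\Sigma}\Big(\frac{200\,{\rm GeV}}M\Big)^4.\tag{26}
$$

For real couplings, the ratio of $\rho_\ell^{\tau\tau}$ to the flavour-violating couplings is fixed by Eq. (13). At $B_e=B_\mu=0.08\%$,

$$
|\kappa_\tau-s|=\frac{|C_S^\tau|}{\sqrt{|C_S|^2-|C_S^\tau|^2}}\sqrt{\frac{B_e+B_\mu}{B_\tau}}=0.097.\tag{27}
$$

Then $B_\Sigma=0.22\%$, and Eq. (26) equals $8.1\times10^{-16}$. In the minimal structure $B_0$ is the $\mu\to e\gamma$ branching ratio, so the experimental limits bound the same product by $5.1\times10^{-17}$. The central values overshoot this bound by a factor of 16. Removing the factor with heavier scalars would need $M\approx400$ GeV, which gives an excluded oblique parameter $T\approx1$.

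With complex couplings the bound requires $B_\Sigma\ge3.5\%$, that is $|\kappa_\tau-s|\ge0.73$. For $0.8\le|\kappa_\tau|\le1.05$ this means a phase above $41^\circ$, about $3\sigma$ from the average of the two measurements. The only case this argument leaves open is a coupling near $\kappa_\tau=-1$, which we do not study.

### B. A solution at the central values

We now use the structure (2) with real entries. Once $\rho_u^{tc}$ is chosen, the conditions can be solved in sequence. We take $\rho_u^{tc}=0.53$, as in the point BM1 of Ref. [2].

**Tau couplings.** Equation (13) with $B_e=B_\mu$ fixes the three tau couplings, and Eq. (5) then fixes the mixing:

$$
\rho_\ell^{\tau\tau}=-0.015,\qquad\rho_\ell^{e\tau}=\rho_\ell^{\mu\tau}=0.0174,\qquad c=0.066.\tag{28}
$$

The two flavour-violating couplings supply the whole non-interfering part of $b\to c\tau\nu$, so no new phase is needed. The only remaining freedom in $\kappa_\tau$ is the sign of $c$. For $c>0$, Eq. (27) gives $\kappa_\tau=0.90$.

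**Quark couplings.** Choosing $\rho_u^{cc}=0.008$ gives $x_s=0.340$, $C=0.324$ and $\Delta C_9^U=-1.0$. The accompanying shift of $-0.07$ in $\Delta C_7$ must be compensated.

References [2,4] use $\rho_d^{bb}$ for this purpose, with $z_s=\rho_u^{tt}$. In that case Eq. (4) restricts $|z_s\rho_d^{bb}|\le0.0037$. The compensation is then at most $0.04$, and reaching it takes $\rho_d^{bb}\approx4y_b$.

The coupling $\rho_u^{ct}$ removes this restriction, because it enhances $z_s$ and barely changes $z_b$. It is usually set to zero on account of $b\to s\gamma$ and $B_s$ mixing [4,29]. Here, however, the part of Eq. (23) linear in $z_s$ is

$$
z_s\,\big[(0.84+0.74X)\,z_b-0.213\,x_b\big]=-0.03\,z_s.\tag{29}
$$

The top–top and top–charm boxes largely cancel at the value $z_b=0.085$ required by $t\to bH^+$. We can therefore take

$$
\rho_u^{tt}=0.086,\qquad\rho_u^{ct}=-0.019,\qquad\rho_d^{bb}=0.011.\tag{30}
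$$

This gives $z_s=0.56$, $X=0.181$ and $Y=0.048$, and thus

$$
\begin{aligned}
\Delta C_7&=-0.071+0.064-0.001\approx-0.01,\\
R_{B_s}&=0.029+0.006+0.001+0.040-0.063\approx0.01.
\end{aligned}\tag{31}
$$

Any $\rho_d^{bb}$ between $0.007$ and $0.018$ satisfies the $b\to s\gamma$ bound. With the pure LL coefficient for $C_9$, the choice $\rho_u^{cc}=0.003$ and $\rho_d^{bb}=0.015$ again gives $\Delta C_9^U=-1.0$ and $\Delta C_7=-0.01$, now with $R_{B_s}=0.04$.

**Muon couplings.** Equation (28) implies $B_0=5.1\times10^{-12}$. Cancelling only the dipole would leave ${\rm Cr}({\rm Au})=8\times10^{-12}$, so two conditions must be met. Interference of this type is familiar from effective-theory studies [30]. Equations (15), (18) and (19) become

$$
\begin{aligned}
d&=\big(8.5\times10^{-13}+4.2\times10^{-8}\,\mathcal F\rho_\ell^{e\mu}\big)\,{\rm GeV}^{-1},\\
g_V&=-1.19\times10^{-11}\,{\rm GeV}^{-2},\\
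g_S&=\rho_\ell^{e\mu}\big(1.6\times10^{-8}+2.0\times10^{-4}\rho_u^{uu}\big)\,{\rm GeV}^{-2}.
\end{aligned}\tag{32}
$$

The amplitude in gold vanishes for $g_S=-g_VV^{(p)}/S=7.6\times10^{-12}\,{\rm GeV}^{-2}$. Together with $d=0$, this is solved for any $\mathcal F\ne0$ by

$$
\rho_\ell^{e\mu}=-\frac{2.0\times10^{-5}}{\mathcal F},\qquad\rho_u^{uu}=-(1.9\,\mathcal F+0.08)\times10^{-3}.\tag{33}
$$

The estimate (17) gives $\mathcal F_\gamma=-0.34$, hence $\rho_\ell^{e\mu}\approx6\times10^{-5}$ and $\rho_u^{uu}\approx6\times10^{-4}$. For either sign of $\mathcal F$ and $0.01\le|\mathcal F|\le1$, neither coupling exceeds $2\times10^{-3}$, so the previous steps are unaffected. An accidental zero of $\mathcal F$ could be lifted with the free $HH^+H^-$ coupling, on which $\mathcal F$ depends linearly.

The cancellations need not be exact. The limits allow 17% of the one-loop dipole amplitude and 29% of the vector amplitude in gold to remain.

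Table I collects the results.

**Table I.** Predictions for $\rho_u^{tc}=0.53$, $\rho_u^{cc}=0.008$ and Eqs. (28), (30) and (33). BM3 entries are from Ref. [2], except those marked †, which are re-evaluated with the formulae of Sec. III. Bold entries violate a bound.

| Observable | Data or bound | BM3 | This work |
|---|---|---|---|
| ${\rm Br}(t\to b\bar bc)$ | $0.16(6)\%$ | $0.08\%$† | $0.16\%$ |
| $\Delta C_9^U$ | $\approx-1$ | $-1.2$† | $-1.0$ |
| $R(D)$ | $0.358(24)$ | $0.341$ | $0.359$ |
| $R(D^*)$ | $0.278(10)$ | $0.272$ | $0.278$ |
| ${\rm Br}(h\to e\tau)$ | $\approx0.08\%$ | $0.022\%$ | $0.08\%$ |
| ${\rm Br}(h\to\mu\tau)$ | $\approx0.08\%$ | $0.061\%$ | $0.08\%$ |
| $\lvert\kappa_\tau\rvert$ | $0.93(7),\ 0.92(8)$ | $0.91$ | $0.90$ |
| $\Delta C_7$ | $[-0.035,0.037]$ | $\mathbf{-0.09}$† | $-0.01$ |
| $R_{B_s}$ | $[-0.09,0.07]$ | $0.04$† | $0.01$ |
| $10^{13}\,{\rm Br}(\mu\to e\gamma)$ | $<1.5$ | $\mathbf{2.0}$ | cancelled |
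| $10^{13}\,{\rm Cr}({\rm Au})$ | $<7$ | $3$† | cancelled |
| $10^{13}\,{\rm Cr}({\rm Ti})$ | $<43$ | $3$† | $6$ |
| $10^{13}\,{\rm Br}(\mu\to3e)$ | $<10$ | $0.15$† | $3.9$ |
| $10^4\,{\rm Br}(t\to hc)$ | $<3.4$ | $3.0$ | $1.6$ |
| ${\rm Br}(B_c\to\tau\nu)$ | $<60\%$ | $30\%$ | $52\%$ |

### C. Further constraints

**Other quark-flavour observables.** Equation (23) gives $R=0.02+0.02i$ for $B_d$ mixing and $R=0.01$ for kaon mixing. We estimate that the omitted $y_c^2$ term adds about 5% to $\epsilon_K$, less than its SM uncertainty. There is no tree-level $D$ mixing, and the top box gives a negligible coefficient of order $10^{-16}\,{\rm GeV}^{-2}$. The shift $\Delta C_{10}=-0.07$ raises ${\rm Br}(B_s\to\mu^+\mu^-)$ by 3%. Inserting $C_4(\mu_b)=0.67$ into the expressions of Ref. [9], with vacuum-saturation matrix elements, changes $\Delta\Gamma_s$ by about $+4\%$ and $\tau_{B_s}/\tau_{B_d}$ by about $-0.2\%$.

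**Hadronic decays.** In factorisation, $\rho_u^{uu}$ changes the $\bar B\to D\pi$ amplitude by the fraction

$$
\frac{v^2\rho_u^{tc}|\rho_u^{uu}|}{2m_+^2V_{cb}}\,\frac{m_\pi^2}{(m_u+m_d)(m_b-m_c)}\approx50\,|\rho_u^{uu}|.
$$

This is 3% for $\mathcal F=\mathcal F_\gamma$ and 10% for $|\mathcal F|=1$. SM predictions for this class of decays currently miss the data by more than that [31], so we do not use it as a bound.

**Other lepton-flavour observables.** The two-loop term of Eq. (15), applied to tau decays, gives ${\rm Br}(\tau\to l\gamma)\approx2\times10^{-9}\mathcal F^2$. The limits are a few times $10^{-8}$. For $|\mathcal F|\ge0.01$ we find ${\rm Br}(h\to e\mu)\le1.1\times10^{-5}$, compared with the limit $4.4\times10^{-5}$ [32].

**Scalar sector.** One has $\kappa_b=1.04$ and $\kappa_c=1.15$. The width of $h$ grows by 5%, which we neglected in Eq. (5). In the standard Higgs-basis notation the spectrum corresponds to $(\lambda_1,\lambda_4,\lambda_5,\lambda_6)=(0.26,0.76,-0.002,-0.026)$. The choice $\lambda_3=\lambda_7=0$ removes the $H^+$ loop from $h\to\gamma\gamma$. With $a=|H_1|^2-v^2/2$ and $w=H_1^\dagger H_2$, the potential is then

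$$
V=\tfrac12\lambda_1a^2+2\lambda_6a\,{\rm Re}\,w+\lambda_4|w|^2+\lambda_5{\rm Re}\,w^2+m_+^2|H_2|^2+\tfrac12\lambda_2|H_2|^4.
$$

It is non-negative for $\lambda_2>0$, because $2\lambda_6^2<\lambda_1(\lambda_4-|\lambda_5|)$. The vacuum is thus the global minimum at tree level.

**Oblique corrections.** As for BM3, $S\approx0.02$ and $T\approx0.09$, which raises $m_W$ by about 30 MeV. This improves the electroweak fit that includes the CDF result [2], but lies about $2\sigma$ above the CMS measurement [33]. We claim no improvement for this observable.

**Collider searches.** The masses and the production coupling $\rho_u^{tc}$ have values that Ref. [2] found compatible with di-jet, same-sign top and multi-tau searches. In particular, $m_H=m_A$ suppresses same-sign tops. The leptonic branching ratio of $H$ and $A$ is approximately

$$
\frac{\sum_\ell|\rho_\ell^{\ell\tau}|^2}{3|\rho_u^{tc}|^2(1-m_t^2/m_A^2)^2}=1.5\%,
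$$

compared with 1.3% for BM3, and ${\rm Br}(H^+\to\tau\nu)\approx0.1\%$. We therefore take over the collider conclusions of Ref. [2]. We have not recast any search ourselves. About three quarters of the leptonic decays now violate flavour, so $cg\to t\,l\tau$ deserves a dedicated study, for example on the basis of Ref. [34].

### D. Prediction for $\mu\to3e$

The two couplings in Eq. (33) cannot cancel $g_V$ in $\mu\to3e$. A residual dipole at the MEG II limit changes the rate at our point by only 4%. Combining Eqs. (20), (26) and (27) gives, for real couplings and $M=200$ GeV,

$$
{\rm Br}(\mu\to3e)\,{\rm Br}(t\to hc)=2.2\times10^{-13}\,\big(|C_S|^2-|C_S^\tau|^2\big)\frac{B_eB_\mu}{B_e+B_\mu}.\tag{34}
$$

This relation does not depend on $\rho_u^{tc}$, $c$ or $\mathcal F$. At the central values its right-hand side is $6.2\times10^{-17}$, so each upper limit sets a lower limit on the other rate:

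$$
{\rm Br}(\mu\to3e)\gtrsim1.8\times10^{-13},\qquad{\rm Br}(t\to hc)\gtrsim6\times10^{-5}.\tag{35}
$$

Since $V^{(p)}/S$ depends on the nucleus, an exact cancellation in gold leaves ${\rm Cr}({\rm Al})\approx3\times10^{-13}$. This is not a lower bound, because the zero for aluminium lies inside the window allowed by gold.

## V. Conclusions and discussion

We have re-examined the G2HDM explanation of the hints in $t\to b\bar bc$, $b\to s\ell^+\ell^-$, $R(D^{(*)})$ and $h\to e\tau,\mu\tau$. With the two-loop mixing into $b\to s\gamma$ included, the minimal coupling structure is limited to $\Delta C_9^U\gtrsim-0.5$ and its published benchmark points are excluded. Independently, Eq. (26) prevents it from reaching the central values of $R(D^{(*)})$ and $h\to l\tau$ together, unless the $h\tau\tau$ coupling has a large phase or the wrong sign.

Both limits can be overcome without new fields or new phases. The coupling $\rho_u^{ct}$ allows a small $\rho_d^{bb}$ to restore $b\to s\gamma$, while its effect on $B_s$ mixing largely cancels. The couplings $\rho_\ell^{e\mu}$ and $\rho_u^{uu}$ suppress $\mu\to e\gamma$ and conversion in gold. All five hints are then reproduced at their central values, and the resulting $\kappa_\tau=0.90$ agrees with the data.

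This is an analytic construction and not a global fit. No symmetry enforces the two $\mu\to e$ cancellations, and their precise location requires the complete two-loop coefficient $\mathcal F$. The central values of $R(D^{(*)})$ rely on the conservative $B_c$ bound and, as in Refs. [2,7], on leaving out the differential $B\to D^{(*)}\tau\nu$ spectra.

The solution will be tested soon. The first phase of Mu3e is designed for a single-event sensitivity of $2\times10^{-15}$ [35], about two orders of magnitude below the lower bound in Eq. (35).

## References

[1] G. C. Branco et al., arXiv:1106.0034.

[2] A. Crivellin and S. Iguro, arXiv:2311.03430.

[3] MEG II Collaboration, arXiv:2504.15711.

[4] P. Athron, A. Crivellin, T. E. Gonzalo, S. Iguro and C. Sierra, arXiv:2410.10493.

[5] S. Iguro and Y. Omura, arXiv:1802.01732.

[6] A. Crivellin, D. Müller and C. Wiegand, arXiv:1903.10440.

[7] G. Kumar, arXiv:2212.07233.

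[8] S. Iguro, arXiv:2302.08935.

[9] S. Jäger, M. Kirk, A. Lenz and K. Leslie, arXiv:1701.09183.

[10] M. Raidal and A. Santamaria, arXiv:hep-ph/9710389, and references therein.

[11] ATLAS Collaboration, arXiv:2302.11739.

[12] ATLAS Collaboration, arXiv:2302.05225; CMS Collaboration, arXiv:2105.03007.

[13] M. Algueró et al., arXiv:2304.07330.

[14] Q. Wen and F. Xu, arXiv:2305.19038.

[15] S. Iguro, T. Kitahara and R. Watanabe, arXiv:2405.06062.

[16] G. Baltà, A. Crivellin, J. Matias and M. Novoa-Brunet, arXiv:2609.40072.

[17] HFLAV, as quoted by M. Prim and D. J. Robinson, arXiv:2611.15869.

[18] M. Blanke et al., arXiv:1811.09603; J. Aebischer and B. Grinstein, arXiv:2105.02988.

[19] S. M. Barr and A. Zee, Phys. Rev. Lett. 65, 21 (1990); D. Chang, W.-S. Hou and W.-Y. Keung, arXiv:hep-ph/9302267.

[20] R. Harnik, J. Kopp and J. Zupan, arXiv:1209.1397; Y. Omura, E. Senaha and K. Tobe, arXiv:1511.08880.

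[21] M. Hoferichter et al., arXiv:1506.04142; P. Junnarkar and A. Walker-Loud, arXiv:1301.1114; M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Phys. Lett. B 78, 443 (1978).

[22] Y. Kuno and Y. Okada, arXiv:hep-ph/9909265.

[23] R. Kitano, M. Koike and Y. Okada, arXiv:hep-ph/0203110.

[24] SINDRUM Collaboration, Nucl. Phys. B 299, 1 (1988); SINDRUM II Collaboration, Eur. Phys. J. C 47, 337 (2006) and Phys. Lett. B 317, 631 (1993).

[25] M. Ciuchini, G. Degrassi, P. Gambino and G. F. Giudice, arXiv:hep-ph/9710335.

[26] ATLAS Collaboration, arXiv:2404.02123.

[27] ATLAS Collaboration, arXiv:2207.00092; CMS Collaboration, arXiv:2207.00043.

[28] ATLAS Collaboration, arXiv:2212.05833; CMS Collaboration, arXiv:2110.04836.

[29] A. Crivellin, A. Kokulu and C. Greub, arXiv:1303.5877; B. Altunkaynak et al., arXiv:1506.00651.

[30] A. Crivellin, S. Davidson, G. M. Pruna and A. Signer, arXiv:1702.03020.

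[31] M. Bordone et al., arXiv:2007.10338.

[32] CMS Collaboration, arXiv:2305.18106.

[33] CMS Collaboration, arXiv:2412.13872.

[34] ATLAS Collaboration, arXiv:2403.06742.

[35] Mu3e Collaboration, arXiv:2009.11690.
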